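# Artin formalism for algebraic triple product $p$-adic $L$-functions: arbitrary coefficient rings, both signs, and square roots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Büyükboduk and Sakamoto factorised the algebraic $\mathbf g$-dominant $p$-adic $L$-function of $\mathbf f\otimes\mathbf g\otimes\mathbf g^c$ when $\mathbf f$ has root number $-1$, under several auxiliary hypotheses. We prove their factorisation of leading terms without those hypotheses, and prove a different factorisation for root number $+1$. Under hypotheses weaker than theirs, we extract integral square roots of all the factors. We also extend both results to arbitrary rank.

## 1. Known and new results

### 1.1. Setting

Let $p$ be odd. Let $\mathbf f,\mathbf g$ be primitive cuspidal Hida families, with $\mathbf f$ of trivial tame character. Their coefficient rings $R_{\mathbf f},R_{\mathbf g}$ are local domains, finite flat over the weight algebra.

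For $\mathbf f$ we keep the standing convention of [BS] that the residual representation is absolutely irreducible and $p$-distinguished. For $\mathbf g$ we need only a free Galois-stable lattice $T_{\mathbf g}$ whose ordinary line is a direct summand.

Let $R$ be the quotient of $R_{\mathbf f}\widehat\otimes R_{\mathbf g}$ by a minimal prime. (In [BS] the tensor product is treated as a regular local ring, so it equals $R$.) Let $\mathfrak m$ be its maximal ideal and $Q$ its fraction field. A subscript $Q$ means $\otimes_RQ$. With $T_{\mathbf f}^\dagger$ the self-dual twist, put
$$V=T_{\mathbf f}^\dagger\otimes R,\quad W=T_{\mathbf g}\otimes R,\quad M=V\otimes\operatorname{ad}^0W,\quad T=V\otimes\operatorname{End}W=V\oplus M.$$

Let $V^+,W^+$ be the ordinary lines and $V^-=V/V^+$. Choose a basis of $W$ whose first vector spans $W^+$, and write elements of $T$ as matrices with entries in $V$. Define
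$$T^{\mathbf g}=\left\{\begin{pmatrix}*&*\\0&0\end{pmatrix}\right\},\qquad M^\sharp=\left\{\begin{pmatrix}x&*\\0&-x\end{pmatrix}\right\}.$$
The entry $x$ defines a $G_p$-equivariant surjection $q:M^\sharp\to V$. Put $M^+=q^{-1}(V^+)$. Put also $V^\sharp=V$, with $q=\mathrm{id}$.

In [BS], the local conditions $T^{\mathbf g},M^\sharp,M^+,V^\sharp,V^+$ are called $\Delta_{\mathbf g},\mathrm{tr}^*\Delta_{\mathbf g},\mathrm{tr}^*\Delta_{\rm bal},\Delta_\emptyset,\Delta_{\rm Pan}$.

A representation $X$ with local condition $F$ has Selmer groups $H^i(X,F)$ and a cyclic *module of leading terms* $\delta(X,F)$. Section 2 extends the definition of [BS] to our generality. For $X\in\{V,M\}$ write
$$\mathcal L_T=\delta(T,T^{\mathbf g}),\quad \mathcal L_X=\delta(X,X^+),\quad \delta_X=\delta(X,X^\sharp),\quad \rho_X=\dim_QH^1(X,X^+)_Q.$$
The modules $\mathcal L_T,\mathcal L_X\subset Q$ are the algebraic $p$-adic $L$-functions, while $\delta_X\subset H^1(X,X^\sharp)_Q$.

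The map $q$ induces $\operatorname{loc}:H^1(X,X^\sharp)\to H^1(G_p,V)$. Section 4 defines coordinates $\operatorname{Log},\operatorname{Exp}^*$ on $H^1(G_p,V)_Q$ which extend, up to units, the maps of [BS]. We omit $\operatorname{loc}$ when applying them to global classes.

### 1.2. Previous results

Let $\mathrm{BK}_{\mathbf f}^\dagger$ be the Beilinson–Kato class. Büyükboduk and Sakamoto [BS, Theorems 2.2 and 6.7] prove
$$\mathcal L_T=\operatorname{Exp}^*(\delta_M)\operatorname{Log}(\delta_V)=\operatorname{Exp}^*(\delta_M)\operatorname{Log}(\mathrm{BK}_{\mathbf f}^\dagger)\tag{1}$$
under the following additional hypotheses:

1. The coefficient rings are regular.
2. Both families satisfy Tamagawa conditions at the bad primes.
3. The residual representation of $\mathbf g$ is absolutely irreducible over $\mathbb Q(\zeta_p)$.
4. The element $a_p(\mathbf f)-1$ is a unit.
5. The family $\mathbf f$ has big image and satisfies conditions ensuring its main conjecture.
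6. The root number $\varepsilon(\mathbf f)$ is $-1$, and the balanced root number of $\mathbf f\otimes\operatorname{ad}^0\mathbf g$ is $+1$.

This is the best algebraic result I know for this problem. Palvannan [P] earlier treated the Rankin–Selberg analogue. The analytic version of (1) is proved for CM $\mathbf g$ in [BC], and a weak form is reduced to a Gross–Kudla formula in [BCPV].

I also recall later work of Büyükboduk, Rivero and Sakamoto [BRS] giving algebraic factorisations for $\mathrm{GSp}_4\times\mathrm{GL}_2\times\mathrm{GL}_2$. It may overlap with special cases of Theorem D(1). This account of the literature is from memory.

### 1.3. New results

**Theorem A.** *Assume none of 1–6. Then $\mathcal L_X=\operatorname{Exp}^*(\delta_X)$ for $X=V,M$, and*
$$\mathcal L_T=\begin{cases}\mathcal L_M\cdot\operatorname{Log}(\delta_V)&\text{if }\varepsilon(\mathbf f)=-1,\\ \mathcal L_V\cdot\operatorname{Log}(\delta_M)&\text{if }\varepsilon(\mathbf f)=+1.\end{cases}$$
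*Moreover, $\mathcal L_T\ne0$ if and only if $\rho_V+\rho_M=1$ and $\operatorname{loc}$ is nonzero on the one nonzero space $H^1(X,X^+)_Q$.*

The ideal $\mathcal L_T$ should be generated by the *square* of the analytic triple product $p$-adic $L$-function. To extract square roots we assume, for $X=V,M$:

- **(S1)** $H^0(\mathbb Q,X/\mathfrak mX)=0$.
- **(S2)** $H^1(I_v,X)$ is free for all $v\neq p$.
- **(S3)** $H^0(G_p,V^\pm/\mathfrak mV^\pm)=0$.

The hypotheses of [BS] imply these: see [BS, §6.1.1] for the first two, while (S3) follows from 4.

**Theorem B.** *Assume (S1)–(S3), and let $X\in\{V,M\}$.*

- *If $\rho_X$ is even, then $\mathcal L_X=(P_X^2)$ for some $P_X\in R$.*
- *If $\rho_X$ is odd, there is an integral class $h_X\in H^1(X,X^+)$ with $\delta_X=R\cdot\operatorname{Log}(h_X)\,h_X$.*

*For $X=V$ these can be chosen over $R_{\mathbf f}$, independently of $\mathbf g$. We have $\mathcal L_T=(P_T^2)$, where*
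$$P_T=\begin{cases}P_M\operatorname{Log}(h_V)&\rho_V\text{ odd},\ \rho_M\text{ even},\\ P_V\operatorname{Log}(h_M)&\rho_V\text{ even},\ \rho_M\text{ odd},\\0&\text{otherwise.}\end{cases}$$

Let $L_p^\dagger(\mathbf f)$ be the restriction of the Mazur–Kitagawa $p$-adic $L$-function to the central line.

**Theorem C.** *Suppose that $R_{\mathbf f}$ is normal. If the two-variable main conjecture for $\mathbf f$ holds (as stated in §6), then for every $\mathbf g$*
$$\mathcal L_T=\begin{cases}\mathcal L_M\cdot\operatorname{Log}(\mathrm{BK}^\dagger_{\mathbf f})&\text{if }\varepsilon(\mathbf f)=-1,\\ L_p^\dagger(\mathbf f)\cdot\operatorname{Log}(\delta_M)&\text{if }\varepsilon(\mathbf f)=+1.\end{cases}$$
*Conversely, if $\varepsilon(\mathbf f)=-1$ and the formula holds for one $\mathbf g$ with $\mathcal L_T\neq0$, then Kato's main conjecture holds on the central line:*
$$\delta(T_{\mathbf f}^\dagger,T_{\mathbf f}^\dagger)=R_{\mathbf f}\cdot\mathrm{BK}_{\mathbf f}^\dagger.\tag{K}$$

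Hypothesis 5 is imposed in [BS] in order to quote this main conjecture. In particular, (K) is [BS, Proposition 6.1], whose proof involves neither $\mathbf g$ nor the signs. So Theorem A already extends all of (1) to every $\mathbf g$, under their hypotheses on $\mathbf f$ alone.

Theorems A and B are deduced from Theorem D in §3, which treats arbitrary rank. I do not prove the analytic Conjecture 2.1 of [BS].

**Sources of ideas.** Leading terms come from Burns–Sano and [BS]. The treatment of bad primes follows the determinant formalism of Kato, Fukaya–Kato and Fouquet. Skew models of Selmer complexes are due to Mazur–Rubin [MR]. The two isotropic lines in local cohomology appear in work of Poonen–Rains, Klagsbrun–Mazur–Rubin and Burungale–Kobayashi–Nakamura–Ota. The pairing in (6) is the Cartan–Chevalley pairing of spinors.

## 2. Leading terms

In §§2, 3 and 5, $R$ may be any complete Noetherian local domain of characteristic zero with finite residue field of characteristic $p$. Fix a finite set of primes $\Sigma\ni p$. Let $G_\Sigma$ be the Galois group of the maximal extension of $\mathbb Q$ unramified outside $\Sigma\cup\{\infty\}$.

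A *representation* is a finite free $R$-module $X$ with a continuous action of $G=G_\Sigma$ or $G=G_p$. It is *generic* if $X_Q^G=0$ and $X_Q(-1)_G=0$. A *local condition* is a $G_p$-stable $R$-direct summand.

We use the following standard facts ([FK, §1.6], [N1, Chapters 4–5]). Local and global cohomology complexes of representations are perfect and commute with derived base change. They satisfy Tate's Euler characteristic formulas, local duality and Poitou–Tate duality. Determinants are those of Knudsen–Mumford. Their sign conventions do not affect the $R$-modules below.

For a generic $G_\Sigma$-representation $X$ with local condition $F$, put
$$C(X,F)=\operatorname{Cone}\Big(C^\bullet(G_\Sigma,X)\oplus C^\bullet(G_p,F)\oplus\bigoplus_{v\in\Sigma\setminus p}U_v\to\bigoplus_{v\in\Sigma}C^\bullet(G_v,X)\Big)[-1],$$
where
$$U_v=C^\bullet(G_v/I_v,X^{I_v})\simeq[X^{I_v}\xrightarrow{\mathrm{Fr}_v-1}X^{I_v}].$$
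Write $H^i(X,F)$ for its cohomology. The group $H^0$ embeds in $X^{G_\Sigma}$, and $H^3$ is a quotient of $X(-1)_{G_\Sigma}$. So only $H^1$ and $H^2$ survive over $Q$, and
$$r(X,F):=\dim H^1(X,F)_Q-\dim H^2(X,F)_Q=\operatorname{rk}X^{c=-1}-\operatorname{rk}X/F,$$
where $c$ is complex conjugation.

The complex $C(X,F)$ need not be perfect. However, the subcomplex $C_0(X,F)$ obtained by omitting the $U_v$ is perfect. The two terms of $(U_v)_Q$ are the same vector space, so $\det_Q(U_v)_Q=Q$ canonically. We thus obtain a free rank one lattice
$$\mathcal D(X,F):=\det\nolimits_R^{-1}C_0(X,F)\subset\det\nolimits_Q^{-1}C(X,F)_Q.$$

**Definition.** Suppose $r=r(X,F)\geq0$. If $H^2(X,F)_Q\ne0$, put $\delta(X,F)=0$. Otherwise let $\delta(X,F)$ be the image of $\mathcal D(X,F)$ in
$$\det\nolimits_Q^{-1}C(X,F)_Q=\bigwedge\nolimits^rH^1(X,F)_Q.$$

An *adapted model* is a complex $[Q^{a+r}\xrightarrow{\varphi}Q^a]$ in degrees $1,2$ representing $C(X,F)_Q$, whose standard bases give a generator of $\mathcal D(X,F)$. One exists: take any model with $a\geq1$ and rescale a basis vector.

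**Lemma 1.**

(a) *In an adapted model, $\delta(X,F)$ is generated by the element $z\in\bigwedge^rQ^{a+r}$ characterised by*
$$(\textstyle\bigwedge^r\lambda)(z)=\det\begin{pmatrix}\varphi\\ \lambda\end{pmatrix}\quad\text{for all linear }\lambda:Q^{a+r}\to Q^r.\tag{2}$$

(b) *If both $r(X_i,F_i)\ge0$, then $\delta(X_1\oplus X_2,F_1\oplus F_2)=\delta(X_1,F_1)\wedge\delta(X_2,F_2)$.*

(c) *The module $\delta$ commutes with injective local base change.*

(d) *It agrees with the module of [BS, §5.2] under the hypotheses made there.*

(e) *If $R$ is normal, $r=0$ and $\delta(X,F)\ne0$, then for each height one prime $\mathfrak p$,*
$$\operatorname{ord}_{\mathfrak p}\delta(X,F)=\sum_i(-1)^i\operatorname{length}H^i(X,F)_{\mathfrak p}.$$

*Proof.* (a) If $\varphi$ is not surjective, then $z=0$ and $\delta=0$. Otherwise a change of basis of determinant one puts $\varphi$ in the form $(\varphi_0\ \ 0)$ with $\varphi_0$ invertible. Both constructions then give $\pm\det(\varphi_0)\,e_{a+1}\wedge\dots\wedge e_{a+r}$.

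(b) The direct sum of adapted models is adapted.

(c) The complex $C_0$ commutes with base change, and inertia invariants commute with field extension.

(d) In [BS] each $X^{I_v}$ is free. The trivialisation of $\det U_v$ is then defined over $R$, so $\mathcal D(X,F)=\det_R^{-1}C(X,F)$. Hence every two-term free model over $R$ is adapted, and (2) is their definition.

(e) The module $(X^{I_v})_{\mathfrak p}$ is free over the discrete valuation ring $R_{\mathfrak p}$. As in (d), $\mathcal D(X,F)_{\mathfrak p}=\det^{-1}C(X,F)_{\mathfrak p}$. Now use elementary divisors. ∎

If $Y$ is a generic $G_p$-representation of rank $r$, its cohomology over $Q$ is concentrated in degree one and has dimension $r$. Put
$$\mathcal D_p(Y)=\det\nolimits_R^{-1}R\Gamma(G_p,Y)\subset\bigwedge\nolimits^rH^1(G_p,Y)_Q.$$
We also write $\operatorname{loc}$ for exterior powers of localisation maps.

**Lemma 2.** *Let $F'\subset F$ be local conditions such that $Y=F/F'$ is generic of rank $r=r(X,F)$. Then*
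$$\operatorname{loc}\delta(X,F)=\delta(X,F')\,\mathcal D_p(Y).$$

*Proof.* There is an exact sequence of complexes
$$0\to C(X,F')\to C(X,F)\to C^\bullet(G_p,Y)\to0,\tag{3}$$
and a compatible one with $C_0$ in place of $C$. The complexes $U_v$ are the same for $F$ and $F'$. Hence the determinant isomorphism of (3) identifies $\mathcal D(X,F)$ with $\mathcal D(X,F')\otimes\mathcal D_p(Y)$.

Choose an adapted model $\varphi$ for $(X,F)$, and a basis of $H^1(G_p,Y)_Q$ whose wedge generates $\mathcal D_p(Y)$. Represent localisation by $\lambda:Q^{a+r}\to Q^r$. By (3) and the equality of lattices,
$$[Q^{a+r}\xrightarrow{(\varphi,\lambda)}Q^a\oplus Q^r]$$
is an adapted model for $(X,F')$. Its determinant generates $\delta(X,F')$ and equals $(\bigwedge^r\lambda)(z)$ by (2). ∎

## 3. Factorisation in arbitrary rank

A *gluing datum* consists of generic $G_\Sigma$-representations $X_1,X_2$, local conditions $X_i^\sharp$, and equivariant surjections $q_i:X_i^\sharp\to Y$ onto a generic $G_p$-representation. It defines the local condition
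$$F=\{(x_1,x_2)\in X_1^\sharp\oplus X_2^\sharp:q_1x_1=q_2x_2\}.$$
We keep the notation $\delta_{X_i}=\delta(X_i,X_i^\sharp)$.

Call the datum *symplectic* if it has the following further structure:

- The modules $X_1,X_2,Y$ carry perfect alternating equivariant pairings into $R(1)$, and $\langle x,x'\rangle=\langle q_ix,q_ix'\rangle$ on $X_i^\sharp$.
- There is a Lagrangian local condition $Y^+\subset Y$ such that each $X_i^+=q_i^{-1}(Y^+)$ is Lagrangian in $X_i$.

In that case write $\operatorname{rk}Y=2d$ and $Y^-=Y/Y^+$, and define $\rho_{X_i}$ as before. Both eigenspaces of $c$ on $X_i$ are isotropic, hence of half rank. Thus $r(X_i,X_i^+)=0$ and $r(X_i,X_i^\sharp)=d$.

The Tate pairing on $H=H^1(G_p,Y)$ is symmetric, since both the coefficient pairing and the cup product in degree one are skew.

Suppose (S3) holds for $Y^\pm$. Since $Y^\mp=(Y^\pm)^*(1)$, the residual $H^0$ and $H^2$ of $Y^\pm$ vanish. So the cohomology complexes of $Y^\pm$ and $Y$ are free modules placed in degree one. Then $H^1(G_p,Y^+)$ is a Lagrangian summand of $H$. As $2\in R^\times$, it has an isotropic complement. We may therefore fix coordinates $(u,y):H\cong R^d\oplus R^d$ with
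$$\langle(u,y),(u',y')\rangle=u^ty'+y^tu',\qquad H^1(G_p,Y^+)=\{y=0\}.$$

**Theorem D.**

(1) *For a gluing datum with $r_i=r(X_i,X_i^\sharp)\ge0$ and $r_1+r_2=\operatorname{rk}Y$,*
$$\delta(X_1\oplus X_2,F)\,\mathcal D_p(Y)=\operatorname{loc}\delta_{X_1}\wedge\operatorname{loc}\delta_{X_2}.\tag{4}$$

(2) *Suppose the datum is symplectic, the $X_i$ satisfy (S1) and (S2), and $Y^\pm$ satisfy (S3). For $X\in\{X_1,X_2\}$ and $J\subset\{1,\dots,d\}$ there are elements $s_J(X)\in R$, independent of the other summand and zero unless $|J|\equiv\rho_X\pmod 2$, such that*
$$\Big(\bigwedge_{j\in J}u_j\wedge\bigwedge_{j\notin J}y_j\Big)(\operatorname{loc}\delta_X)=R\cdot s_J(X)^2\tag{5}$$
*and*
$$\delta(X_1\oplus X_2,F)=R\cdot\Big(\sum_J(-1)^{\lfloor |J^c|/2\rfloor}\operatorname{sgn}(J,J^c)\,s_J(X_1)\,s_{J^c}(X_2)\Big)^2.\tag{6}$$
*Here $\operatorname{sgn}(J,J^c)$ is the sign of the shuffle.*

The sum has at most $2^{d-1}$ nonzero terms. It is a single product when $d=1$, the case of §1.1. Replacing $V$ there by a symplectic representation of rank four gives $d=2$. Inducing from a totally real field of degree $d$ gives the datum for Hilbert triple products.

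*Proof of (1).* Apply Lemma 2 to
$$0\to F\to X_1^\sharp\oplus X_2^\sharp\xrightarrow{q_1-q_2}Y\to0$$
and use Lemma 1(b). ∎

Part (2) is proved in §5. Both it and Theorem A need the following lemma.

**Lemma 3.** *For a symplectic datum, $\operatorname{loc}H^1(X_i,X_i^\sharp)$ is totally isotropic in $H$.*

*Proof.* The local invariants of the cup product of two global classes sum to zero. For Selmer classes, the term at $v\ne p$ factors through $H^2(G_v/I_v,R(1))=0$. The real place contributes nothing because $p$ is odd. The term at $p$ is the Tate pairing of the two localisations, because $q_i$ respects the pairings. ∎

## 4. Proof of Theorem A

**The datum.** For $v\in V$ and $m=\begin{pmatrix}x&x'\\x''&-x\end{pmatrix}\in M$, the element $v\cdot\mathrm{id}+m$ lies in $T^{\mathbf g}$ exactly when $x''=0$ and $v=x$. So $T^{\mathbf g}$ is the glued condition for $X_1=V$, $X_2=M$, $Y=V$.

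The determinant pairing on $V$ and the form $\frac12\operatorname{tr}(ab)$ on $\operatorname{ad}^0W$ make this datum symplectic.

To check genericity, let $\chi_{\mathbf f},\chi_{\mathbf g}$ be the universal weight characters. Inertia at $p$ acts on $V^+$ by $\chi_{\mathbf f}^{1/2}$ and on $V^-$ by $\chi_{\mathbf f}^{-1/2}\chi_{\rm cyc}$. On the graded pieces of $M$, these characters are multiplied by $(\chi_{\mathbf g}\chi_{\rm cyc}^{-1})^j$ with $j\in\{-1,0,1\}$. The two weight variables are independent in $R$, so none of these characters is trivial or cyclotomic. Hence all the representations involved are generic.

**The coordinates.** Put $L^\pm=H^1(G_p,V^\pm)_Q$. We have an exact sequence
$$0\to L^+\to H_Q\to L^-\to0.$$
The nondegenerate quadratic plane $H_Q$ contains the isotropic line $L^+$. It therefore contains exactly one other isotropic line $L'$.

Choose isomorphisms $L^\pm\cong Q$ carrying $\mathcal D_p(V^\pm)$ onto $R$. Let $\operatorname{Exp}^*$ be the map $H_Q\to L^-\cong Q$. Let $\operatorname{Log}$ be projection to $L^+\cong Q$ along $L'$. These maps are unique up to $R^\times$, and we choose them over $R_{\mathbf f}$.

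Under (S3), $\mathcal D_p(V^\pm)=H^1(G_p,V^\pm)$, so the trivialisations of [BS] are permissible choices.

**A two-term formula.** Let $z_X$ generate $\delta_X$, and put $a_X=\operatorname{Exp}^*(z_X)$ and $b_X=\operatorname{Log}(z_X)$. Lemma 2 for $X^+\subset X^\sharp$ gives $\mathcal L_X=Ra_X$.

Since $\mathcal D_p(V)=\mathcal D_p(V^+)\otimes\mathcal D_p(V^-)$, the form $\operatorname{Log}\wedge\operatorname{Exp}^*$ carries $\mathcal D_p(V)$ onto $R$. By Lemma 3, $\operatorname{loc}z_X$ lies in $L^+$ or $L'$. Together with (4), this gives
$$\mathcal L_T=R\,(b_Va_M-a_Vb_M),\qquad a_Vb_V=a_Mb_M=0.\tag{7}$$

We claim that
$$\begin{aligned}a_X\neq0&\iff\rho_X=0,\\ b_X\ne0&\iff\rho_X=1\text{ and }\operatorname{loc}H^1(X,X^+)_Q\ne0.\end{aligned}\tag{8}$$
The first line follows from the definition of $\mathcal L_X$. For the second, note that (3) identifies $H^1(X,X^+)_Q$ with the kernel of $\operatorname{Exp}^*$ on $H^1(X,X^\sharp)_Q$.

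If $b_X\ne0$, then $z_X\neq0$, so $z_X$ spans $H^1(X,X^\sharp)_Q$. Also $a_X=0$ by (7). This proves the forward implication.

Conversely, assume the right side. The isotropic space $\operatorname{loc}H^1(X,X^\sharp)_Q$ contains $L^+$, so it equals $L^+$. Hence $H^1(X,X^\sharp)_Q=H^1(X,X^+)_Q$ is a line. Then $H^2(X,X^\sharp)_Q=0$, so $z_X$ spans that line and $b_X\ne0$.

The nonvanishing criterion follows from (7) and (8).

**The sign.** We use Nekovář's parity theorem ([N1, Theorem 12.2.3]; see also [N2]). For a $p$-ordinary elliptic newform of even weight and trivial character, with irreducible residual representation, it says that the root number is $(-1)^e$. Here $e$ is the dimension of the Bloch–Kato Selmer group of the self-dual twist.

There are infinitely many crystalline arithmetic primes $\mathfrak p$ of $R_{\mathbf f}$, of weight greater than two, at which $T_{\mathbf f}^\dagger$ specialises to such a twist with root number $\varepsilon(\mathbf f)$. For all but finitely many of them, $R_{\mathbf f,\mathfrak p}$ is a discrete valuation ring over which the localised Selmer groups and the modules $H^1(I_v,T_{\mathbf f}^\dagger)_{\mathfrak p}$, $v\ne p$, are free.

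At such a prime, inertia invariants and Selmer cohomology commute with specialisation. The specialised Greenberg Selmer group is the Bloch–Kato group, because the crystalline Frobenius eigenvalues have weight $-1$ and so differ from $1$ and $p^{-1}$. Hence $(-1)^{\rho_V}=\varepsilon(\mathbf f)$.

By (8), $a_V=0$ if $\varepsilon(\mathbf f)=-1$, and $b_V=0$ if $\varepsilon(\mathbf f)=+1$. Substituting in (7) proves Theorem A. ∎

Both cases occur with nonzero sides.

**Proposition 4.** *Let $E/\mathbb Q$ be an elliptic curve of analytic rank $0$ or $1$, with good ordinary reduction at $p$ and $E[p]$ irreducible. Let $\mathbf f$ be its Hida family, with the twist chosen so that $V$ specialises to $V_pE$. Then $\mathcal L_T\ne0$ for infinitely many $\mathbf g$.*

*Proof.* By [FH], there are infinitely many imaginary quadratic $K$ in which $p$ and the bad primes split and for which $L(E/K,s)$ has a simple zero at $1$. By Gross–Zagier and Kolyvagin, $H^1_f(K,V_pE)$ is spanned by a point $P$ of infinite order.

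Let $\Theta$ be the universal character of the $\mathbb Z_p$-extension of $K$ unramified outside one prime above $p$. Take the CM family with lattice $\operatorname{Ind}_K^{\mathbb Q}\Theta$. At the point $(E,\Theta=1)$, the representation $T$ becomes two copies of $\operatorname{Ind}_K^{\mathbb Q}V_pE$. The local condition is relaxed at one prime $w\mid p$ and strict at $\bar w$.

By reciprocity, a class in this Selmer group is orthogonal to $P$ at $w$. Since $P$ spans the Lagrangian line $H^1_f(K_w,V_pE)$, the class lies in $H^1_f(K,V_pE)$. It is then a multiple of $P$ vanishing at $\bar w$, hence zero.

The invariants of $V_pE$ vanish at every finite place, and the Euler characteristic is zero. So the perfect complex $C_0(T,T^{\mathbf g})$ is acyclic at this point, and therefore over $Q$. By semicontinuity $T_Q^{G_v}=0$, so each $(U_v)_Q$ is acyclic too. Thus $C(T,T^{\mathbf g})_Q$ is acyclic. ∎

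## 5. Square roots

Assume the hypotheses of Theorem D(2). Fix $X\in\{X_1,X_2\}$ and put $C=C(X,X^+)$. By (S1) and (S2), $C$ is perfect of amplitude $[1,2]$ and commutes with reduction modulo $\mathfrak m$ [BS, §4.4.2].

We use Nekovář's cup product $C\otimes^{\mathbb L}C\to R[-3]$, which has the following properties [N1, §§6.3, 6.5–6.7, 7.6–7.7].

- **(D1)** Up to homotopy, $a\cup b=-(-1)^{\deg a\deg b}\,b\cup a$.
- **(D2)** It is perfect.
- **(D3)** The boundary map $R\Gamma(G_p,X/X^+)[-1]\to C$ is, up to sign, the transpose of $C\to R\Gamma(G_p,X^+)$ under this pairing and local duality.

Nekovář states duality with values in a dualising complex. The same cochain formulas define the $R$-valued pairing and give (D1) and (D3). Since $C$ is perfect, (D2) can be checked modulo $\mathfrak m$, where it is his theorem over a finite field. No Gorenstein hypothesis is needed.

### Step 1. An alternating model for $C$

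Choose a free model $[N^1\xrightarrow{D}N^2]$ with $D\equiv0\pmod{\mathfrak m}$. Represent the cup product by a chain map. Averaging it with its signed transpose, we may assume that (D1) holds exactly.

By (D2) and Nakayama's lemma, the pairing $N^1\times N^2\to R$ is perfect. For $x,x'\in N^1$, the chain map condition and (D1) give
$$x\cup Dx'=Dx\cup x'=-x'\cup Dx.$$
In dual bases we therefore have $C\simeq[R^n\xrightarrow{\Phi}R^n]$ with $\Phi$ alternating. An alternating matrix has even rank, so $n\equiv\rho_X\pmod2$.

### Step 2. A model for $C(X,X^\sharp)$

Represent localisation $C\to H^1(G_p,Y^+)[-1]$ by $\ell:R^n\to R^d$. Sequence (3) gives a triangle
$$H^1(G_p,Y^-)[-2]\to C\to C(X,X^\sharp)\to H^1(G_p,Y^-)[-1].$$
The inclusion $Y^-=X^\sharp/X^+\to X/X^+$ is dual to $X^+\to Y^+$. So by (D3), the first arrow is represented by $\pm\ell^t$. After negating the basis in degree two if necessary, we obtain
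$$C(X,X^\sharp)\simeq[R^n\oplus R^d\xrightarrow{\varphi}R^n],\qquad\varphi(x,y)=\Phi x-\ell^ty.$$
Here $C$ is the subcomplex $y=0$, and the last arrow of the triangle is $(x,y)\mapsto y$. This model is adapted, as in Lemma 1(d). Let $z$ be its generator (2) of $\delta_X$.

Localisation to $H[-1]$ is represented by a map $\lambda_0:R^n\oplus R^d\to R^d\oplus R^d$. We may alter each of its two components by a map factoring through $\varphi$. The second component is homotopic to $(x,y)\mapsto y$. The first restricts on $C$ to $\ell+k\Phi$ for some matrix $k$, and we subtract $k\varphi$ from it. Thus we may assume
$$\lambda_0(x,y)=(\ell x+B_0y,\ y)$$
for some matrix $B_0$ over $R$.

### Step 3. Making $B_0$ alternating

Write $B_0=B+S$ with $B$ alternating and $S$ symmetric, and put $\lambda(x,y)=(\ell x+By,y)$. We claim that
$$\operatorname{loc}z=(\textstyle\bigwedge^d\lambda)(z).\tag{9}$$

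We may assume $z\ne0$. Then $\mathcal K=\ker\varphi_Q$ has dimension $d$, and $z$ spans $\bigwedge^d\mathcal K$. For $(x,y),(x',y')\in\mathcal K$,
$$y'^t\ell x+y^t\ell x'=x^t\Phi x'+x'^t\Phi x=0.$$
The space $\lambda_0(\mathcal K)$ is isotropic by Lemma 3, so $2y'^tSy=0$.

Let $Z\subset Q^d$ be the projection of $\mathcal K$ to the $y$-coordinates. We have just shown that $SZ\subset Z^\perp$ for the standard dot product. Since $\operatorname{im}\Phi_Q=(\ker\Phi_Q)^\perp$,
$$Z=\{y:\ell^ty\in\operatorname{im}\Phi_Q\}=(\ell\ker\Phi_Q)^\perp.$$
Hence $SZ\subset\ell\ker\Phi_Q$. Choose a linear map $\sigma:Z\to\ker\Phi_Q$ with $\ell\sigma=S|_Z$.

The map $\tau(x,y)=(x+\sigma y,y)$ is a unipotent automorphism of $\mathcal K$, and $\lambda\tau=\lambda_0$ on $\mathcal K$. Since $\det\tau=1$, (9) follows.

### Step 4. The elements $s_J$

The matrix
$$\Psi_X=\begin{pmatrix}\Phi&-\ell^t\\ \ell&B\end{pmatrix}$$
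is alternating with entries in $R$. Let $s_J(X)$ be the Pfaffian of its principal submatrix on the first $n$ indices and the indices $n+j$ for $j\in J$. By convention, a Pfaffian is $0$ in odd size and $1$ in size zero. So $s_J(X)=0$ unless $|J|\equiv\rho_X\pmod2$.

By (2) and (9), the left side of (5) is generated by the determinant of
$$(x,y)\mapsto\big(\Phi x-\ell^ty,\ (\ell x+By)_J,\ y_{J^c}\big).$$
Expanding along the rows $y_{J^c}$ leaves that principal minor, which is $s_J(X)^2$. This proves (5).

### Step 5. Gluing

Use subscripts $1,2$ for the two summands. By (4), (9) and (2), the ideal $\delta(X_1\oplus X_2,F)$ is generated by the determinant of $(\varphi_1\oplus\varphi_2,\ \lambda_1-\lambda_2)$.

The last $d$ rows of this matrix are $y_1-y_2$. Use them to eliminate $y_2$, and negate the second block row. Up to sign, the determinant becomes that of
$$\Psi=\begin{pmatrix}\Phi_1&0&-\ell_1^t\\0&-\Phi_2&\ell_2^t\\ \ell_1&-\ell_2&B_1-B_2\end{pmatrix}.$$
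This matrix is alternating, so its determinant is $\operatorname{Pf}(\Psi)^2$. Moreover $\Psi=\Psi_{X_1}-\Psi_{X_2}$, with each term extended by zero.

For an alternating matrix $A$, put $\omega_A=\sum_{j<k}A_{jk}\,e_j\wedge e_k$. In the exterior algebra over $Q$, the coefficients of $\exp\omega_A$ are the principal Pfaffians of $A$. Compare top coefficients in
$$\exp\omega_\Psi=\exp(\omega_{\Psi_{X_1}})\wedge\exp(-\omega_{\Psi_{X_2}}).$$
The first block of indices must come from the first factor, and the second block from the second. Therefore
$$\operatorname{Pf}\Psi=\sum_J(-1)^{|J|n_2+(n_2+|J^c|)/2}\operatorname{sgn}(J,J^c)\,s_J(X_1)s_{J^c}(X_2),$$
summed over $J$ with $|J|\equiv n_1$ and $|J^c|\equiv n_2\pmod2$. For such $J$, the exponent is congruent modulo $2$ to
$$n_1n_2+\lceil n_2/2\rceil+\lfloor|J^c|/2\rfloor.$$
The first two terms do not depend on $J$. This proves (6) and completes the proof of Theorem D. ∎

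### Proof of Theorem B

Here $d=1$, and $u,y$ are $\operatorname{Log},\operatorname{Exp}^*$ up to units.

If $n$ is even, take $P_X=\operatorname{Pf}\Phi$. Then $\mathcal L_X=(\det\Phi)=(P_X^2)$, and $b_X=0$ by (8).

If $n$ is odd, let $h_X\in R^n$ have $j$-th entry $(-1)^{j+1}\operatorname{Pf}(\Phi_{\hat\jmath})$, where $\Phi_{\hat\jmath}$ omits row and column $j$. The classical Pfaffian identities give
$$\Phi h_X=0,\qquad\operatorname{adj}\Phi=h_Xh_X^t.$$
In particular, $h_X\in H^1(X,X^+)$. For a linear form $(\mu,\nu)$ on $Q^n\oplus Q$, equation (2) gives
$$(\mu,\nu)(z)=\det\begin{pmatrix}\Phi&-\ell^t\\ \mu&\nu\end{pmatrix}=\nu\det\Phi+\mu\operatorname{adj}(\Phi)\ell^t=\mu(h_X)\,\ell(h_X).$$
So $z=\ell(h_X)h_X$. Hence $a_X=0$ and $Rb_X=R\operatorname{Log}(h_X)^2$. Substituting in (7) gives the formula for $\mathcal L_T$.

Finally, (S1)–(S3) for $V$ descend to $R_{\mathbf f}$. This is clear for (S1) and (S3). For (S2), the module $H^1(I_v,-)$ commutes with base change, and a finite module over a local domain is free exactly when its generic and residual ranks agree. So the construction for $V$ can be made over $R_{\mathbf f}$. ∎

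## 6. The Beilinson–Kato class

Assume $R_{\mathbf f}$ is normal. Let $\Gamma$ be the Galois group of the cyclotomic $\mathbb Z_p$-extension, with topological generator $\gamma$. Put $A=R_{\mathbf f}[[\Gamma]]$, a normal domain of dimension three.

Let $\mathbb V$ be the cyclotomic deformation of $T_{\mathbf f}^\dagger$ over $A$, with graded pieces $\mathbb V^\pm$ at $p$. Writing $\vee$ for the Pontryagin dual, put $\mathbb D=\mathbb V^\vee(1)$ and $\mathbb D^-=(\mathbb V^+)^\vee(1)$. Greenberg's Selmer group is
$$\mathrm{Sel}=\ker\Big(H^1(G_\Sigma,\mathbb D)\to H^1(I_p,\mathbb D^-)\oplus\bigoplus_{v\in\Sigma\setminus p}H^1(I_v,\mathbb D)\Big).$$

The main conjecture concerns two objects constructed by Kato and Ochiai [K, O]:

- a class $\mathbf z\in H^1(G_\Sigma,\mathbb V)$ reducing to $\mathrm{BK}_{\mathbf f}^\dagger$ modulo $\gamma-1$;
- the Coleman map $\mathrm{Col}:H^1(G_p,\mathbb V^-)\to A$, an isomorphism at every height one prime.

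The two-variable $p$-adic $L$-function is $L_p=\mathrm{Col}(\mathbf z)$, and its reduction is $L_p^\dagger(\mathbf f)$. The hypothesis of Theorem C is that we have these objects and that
$$\mathrm{Sel}^\vee\text{ is torsion},\qquad\operatorname{char}_A(\mathrm{Sel}^\vee)=(L_p).$$

Cyclotomic Iwasawa classes are unramified away from $p$. So $\mathbf z\in H^1(\mathbb V,\mathbb V)$, and likewise for its reduction.

*Proof of Theorem C.*

**Step 1. Local error terms are pseudo-null.** Let $\psi_\pm$ be the character of $\mathbb V^\pm(-1)$. Let $\mathfrak a_\pm$ be the ideal generated by all $\psi_\pm(\sigma)-1$ with $\sigma\in G_p$.

A Frobenius lift fixing $\mu_{p^\infty}$ shows that $\mathfrak a_\pm$ contains the nonzero element $a_p(\mathbf f)-1$ of $R_{\mathbf f}$. An inertia element above $\gamma$ shows that it contains $\gamma-t$ for some $t\in R_{\mathbf f}^\times$. So $H^2(G_p,\mathbb V^\pm)=A/\mathfrak a_\pm$ is pseudo-null.

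Also $H^0(G_p,\mathbb V^\pm)=0$. Checking at height one primes, we conclude that $\mathrm{Col}$ maps $\mathcal D_p(\mathbb V^-)$ onto $A$.

**Step 2. Leading terms over $A$.** Pontryagin duality for Selmer complexes and their comparison with Greenberg's groups [N1, §§6.3, 7.6, Lemma 9.6.3] give an exact sequence
$$H^0(G_p,\mathbb D^-)\to H^2(\mathbb V,\mathbb V^+)^\vee\to\mathrm{Sel}\to H^1\big(G_p/I_p,(\mathbb D^-)^{I_p}\big).$$
The outer terms are killed by $\mathfrak a_+$. Hence $H^2(\mathbb V,\mathbb V^+)$ is torsion with characteristic ideal $(L_p)$.

Residual irreducibility shows that $H^0(\mathbb V,\mathbb V^+)$ and $H^3(\mathbb V,\mathbb V^+)$ vanish, and that $H^1(G_\Sigma,\mathbb V)$ is torsion-free. The submodule $H^1(\mathbb V,\mathbb V^+)$ of the latter has rank zero, so it vanishes too. Lemma 1(e) now gives
$$\delta(\mathbb V,\mathbb V^+)=(L_p).$$

By Lemma 2 and Step 1, $\mathrm{Col}\,\delta(\mathbb V,\mathbb V)=A\cdot\mathrm{Col}(\mathbf z)\ne0$. Thus $H^1(\mathbb V,\mathbb V)$ has rank one and
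$$\delta(\mathbb V,\mathbb V)=A\mathbf z.$$

**Step 3. Descent.** The ring $\mathcal O=A_{(\gamma-1)}$ is a discrete valuation ring. It contains $Q_{\mathbf f}=\operatorname{Frac}R_{\mathbf f}$ and has residue field $Q_{\mathbf f}$. For $v\ne p$, inertia acts trivially on $A$, so
$$\mathbb V^{I_v}\otimes_A\mathcal O=(T_{\mathbf f}^\dagger\otimes Q_{\mathbf f})^{I_v}\otimes_{Q_{\mathbf f}}\mathcal O.$$

Let $F$ be $\mathbb V$ or $\mathbb V^+$. It follows that $C(\mathbb V,F)\otimes\mathcal O$ reduces to the corresponding Selmer complex over $Q_{\mathbf f}$. It therefore has a free model in degrees $1,2$.

The trivialisations of $\det U_v$ are defined over $\mathcal O$ and commute with reduction. So we can choose an adapted model over $\mathcal O$, and its reduction is again adapted. By (2), a generator of $\delta(\mathbb V,F)$ reduces to a generator of the corresponding module over $R_{\mathbf f}$, even if that module is zero.

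This proves (K) and $\mathcal L_V=R\cdot L_p^\dagger(\mathbf f)$. Theorem A and Lemma 1(c) give both formulas.

**Step 4. The converse.** Suppose $\varepsilon(\mathbf f)=-1$ and the formula holds with $\mathcal L_T\ne0$. Then $\delta_V\ne0$ by Theorem A. So $\mathrm{BK}_{\mathbf f}^\dagger=tz$, where $t\in Q_{\mathbf f}$ and $z$ generates $\delta(T_{\mathbf f}^\dagger,T_{\mathbf f}^\dagger)$.

Comparison with Theorem A gives $t\in R^\times$. The ring $R$ is a finite extension of the normal domain $R_{\mathbf f}[[w]]$, where $w$ is the weight variable of $\mathbf g$. Hence
$$t^{\pm1}\in R_{\mathbf f}[[w]]\cap Q_{\mathbf f}=R_{\mathbf f},$$
which proves (K). ∎
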